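\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The Radius and the Limit Shape of a Moving Polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polymer, limit shape, stochastic heat equation, local time, transportation inequality.}
\subjclass[2020]{Primary, 60H15; Secondary, 82D60.}

\begin{abstract}
We study the moving, weakly self-avoiding polymer of Mueller and Neuman, with intrinsic length $J$ and repulsion strength $\beta$. Its effective radius was known up to logarithmic factors when $\beta J^{7/2}$ is large. We prove that for all $\beta$ and $J$ the radius converges, as the time horizon grows, to a deterministic limit of order $J^{1/2}+\beta^{1/3}J^{5/3}$. For $\beta J^{7/2}\ge1$ the limit equals $c_*\beta^{1/3}J^{5/3}+O(\beta^{2/7}J^{3/2})$, with an explicit constant $c_*=0.1844\ldots$, and the polymer stays near a deterministic profile whose slope traces a rescaled cycloid.

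When the local time is mollified, we show that the radius is asymptotic to an explicit multiple of $J^{5/3}$ in every dimension. This refutes the mollified version of the conjecture that the exponent in $\R^2$ is $5/4$.
\end{abstract}

\maketitle

\section{Introduction}

Most rigorous work on self-repelling polymers concerns a single random path in equilibrium; see den Hollander \cite{dH09} for a survey. In one dimension that theory is quite complete. Bolthausen \cite{Bol90} proved that a weakly self-avoiding walk with small repulsion is ballistic. Greven and den Hollander \cite{GdH93} identified the limiting speed, and van der Hofstad, den Hollander and K\"onig \cite{vdHdHK97} proved a central limit theorem for the Brownian model. The last two results rest on the Markov property of local times.

Much less is known about polymers that move. Mueller and Neuman \cite{MN22} introduced a model in which the continuum Rouse chain \cite{DE86,Fun83} is penalized for its self-intersections at every instant. They found that a chain of length $J$ has radius $J^{5/3}$, up to logarithmic factors. Their method was adapted by Pan \cite{Pan23} to a damped wave equation with colored noise, and by Chen \cite{Che25} to a discrete chain. All of these results are upper and lower bounds with unspecified constants. To our knowledge, the bounds of \cite{MN22} are still the best ones for the original model, and it was not known whether the radius has a limit.

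In this paper we show that the limit exists, find its order for all values of the parameters, and compute its exact asymptotics. These asymptotics come from a description of the shape of the whole polymer.

\subsection{Setup}

Let $\dot W$ be space-time white noise, and let $u$ be the mild solution of
\begin{equation}\label{eq:she}
\begin{gathered}
\partial_tu=\partial_x^2u+\dot W(t,x),\qquad t\ge0,\ x\in[0,J],\\
\partial_xu(t,0)=\partial_xu(t,J)=0,\qquad u(0,\cdot)=u_0,
\end{gathered}
\end{equation}
where $u_0$ is a fixed continuous function. Let $\ell_t$ be the density of the occupation measure of $x\mapsto u(t,x)$. For $\beta\ge0$, the polymer measure $Q_T$ is given by
\begin{equation}\label{eq:Q}
\mathcal E_T=\exp\Big(-\beta\int_0^T\!\!\int\ell_t(y)^2\,dy\,dt\Big),\qquad
Z_T=E[\mathcal E_T],\qquad Q_T(A)=\frac{E[\mathcal E_T\mathbf 1_A]}{Z_T}.
\end{equation}
With $\bar u(t)=J^{-1}\int_0^Ju(t,x)\,dx$, the effective radius is
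\[
R(T,J)=\Big[\frac1{TJ}\int_0^T\!\!\int_0^J|u(t,x)-\bar u(t)|^2dx\,dt\Big]^{1/2}.
\]
Put $b=\beta J^{7/2}$. Theorem 1.1 of \cite{MN22} says that, with $Q_T$-probability tending to one as $T\to\infty$,
\begin{equation}\label{eq:MN}
\begin{aligned}
\varepsilon_0(\log b)^{-1}\beta^{1/3}J^{5/3}&\le R(T,J)\le K_0(\log b)^{1/2}\beta^{1/3}J^{5/3}&&\text{if }b\ge e,\\
\varepsilon_0\beta^{1/3}J^{5/3}&\le R(T,J)\le K_1J^{5/3}&&\text{if }b<e,\ J\ge1.
\end{aligned}
\end{equation}

\subsection{Statement of the main results}

Let $\alpha=(2\pi^2)^{-1/3}$. We define a profile $U$ on $[0,1]$, and its slope $p=U'$, in terms of a parameter $\vartheta\in[-\pi,\pi]$:
\begin{equation}\label{eq:cycloid}
\begin{gathered}
x=\frac12+\frac{\vartheta+\sin\vartheta}{2\pi},\qquad p(x)=\alpha(1+\cos\vartheta),\\
U(x)=\frac{\alpha}{2\pi}\Big(\frac{3\vartheta}2+2\sin\vartheta+\frac{\sin2\vartheta}4\Big).
\end{gathered}
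\end{equation}
Up to a scaling of the axes, the graph of $p$ is one arch of a cycloid. Set
\[
c_*=\alpha\Big(\frac3{16}+\frac{77}{128\pi^2}\Big)^{1/2}=0.1844\ldots,\qquad e_*=\frac3\alpha=8.107\ldots
\]

\begin{theorem}\label{th:radius}
There are a constant $K$ and a continuous function $\rho:[0,\infty)\to(0,\infty)$, real analytic on $(0,\infty)$ and with $\rho(0)=12^{-1/2}$, such that $r(\beta,J):=J^{1/2}\rho(\beta J^{7/2})$ has the following properties.

(i) For all $\beta\ge0$, $J>0$, $\delta>0$ and all $u_0$,
\[
\limsup_{T\to\infty}\frac1T\log Q_T\big[|R(T,J)-r(\beta,J)|>\delta\big]<0 .
\]

(ii) If $\beta J^{7/2}\ge1$, then
\[
\big|r(\beta,J)-c_*\beta^{1/3}J^{5/3}\big|\le K\beta^{2/7}J^{3/2}.
\]

(iii) For all $\beta\ge0$ and $J>0$,
\[
K^{-1}\big(J^{1/2}+\beta^{1/3}J^{5/3}\big)\le r(\beta,J)\le K\big(J^{1/2}+\beta^{1/3}J^{5/3}\big).
\]
\end{theorem}

\begin{remark}
Part (iii) removes both logarithms from the first line of \eqref{eq:MN}. It also closes the gap in the second line, where the true order turns out to be $J^{1/2}$. The relative error in (ii) is $O(b^{-1/21})$; we do not claim that this rate is optimal.
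\end{remark}

Next we measure the distance from the polymer to the profile by
\[
S(T,J)=\Big[\frac1T\int_0^T\min_{\pm}\sup_{x\in[0,J]}\big|u(t,x)-\bar u(t)\pm\beta^{1/3}J^{5/3}U(x/J)\big|^2dt\Big]^{1/2}.
\]

\begin{theorem}\label{th:shape}
There is a constant $K$ such that the following hold whenever $\beta J^{7/2}\ge1$.

(i) $\displaystyle\lim_{T\to\infty}Q_T\big[S(T,J)\le K\beta^{2/7}J^{3/2}\big]=1$.

(ii) The limit $\lim_{T\to\infty}T^{-1}\log Z_T$ exists, and
\[
K^{-1}\beta^{4/7}\le\lim_{T\to\infty}\frac1T\log Z_T+e_*\beta^{2/3}J^{1/3}\le K\beta^{4/7}.
\]
\end{theorem}

\begin{remark}
The Appendix explains informally where the cycloid and the exponent $4/7$ come from.
\end{remark}

\subsection{Outline of the proof}

As in \cite{Bol90,MN22}, we compare a lower bound on $Z_T$ with an upper bound on the weight of unwanted events. To get exact constants, the two bounds must agree to leading order.

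The lower bound, in Section \ref{sec:part}, follows the change of measure in \cite{MN22}. We shift the polymer by a multiple of $U$ instead of a cosine. Since $U'$ vanishes at the endpoints more slowly than linearly, no logarithm appears.

The upper bound, in Section \ref{sec:tail}, has three ingredients.
\begin{enumerate}
\item Talagrand's transportation inequality \cite{Tal96,FU04} lets us write the penalized process as $w+h$. Here $w$ is the free stationary process, and $h$ is a random shift which costs at least $\frac12\int|\partial_x^2h|^2dx$ per unit time.
\item We bound the self-intersection local time of $w+h$ from below, simultaneously for all $h$.
\item The resulting variational problem is stable around its minimizers $\pm U$.
\end{enumerate}
The cost in (1) already appears in the heuristic discussion of \cite{MN22}. Bounding a partition function by a pathwise minimization over shifts is a known device; see Bou\'e and Dupuis \cite{BD98} and Barashkov and Gubinelli \cite{BG20}. Our limit also resembles the semiclassical limits on Wiener space studied by Aida \cite{Aid03}. In our problem, however, the Brownian fluctuations change the leading term, and this is why (2) is needed.

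In Section \ref{sec:radius} we obtain the convergence of the radius from Perron--Frobenius theory. Section \ref{sec:moll} treats the mollified model. The supporting lemmas are proved in Sections \ref{sec:free} and \ref{sec:lemmas}.

\subsection{The conjecture about two dimensions}

Suppose now that $u$ takes values in $\R^d$, with independent noises in the $d$ coordinates. Conjecture 1.1 of \cite{MN22} predicts $R(T,J)\approx J^{5/4}$ for $d=2$. There the penalty is to be defined either by Varadhan's renormalization or by the mollified local time
\[
\ell^\phi_t(y)=\int_0^J\phi(u(t,x)-y)\,dx .
\]
Let $\phi\in L^2(\R^d)$ be nonnegative, compactly supported and not almost everywhere zero. Let $Q_T^\phi$ be defined by \eqref{eq:Q} with $\ell^\phi_t$ in place of $\ell_t$, and put
\[
\Phi(z)=\int_{\R^d}\phi(y)\phi(y+z)\,dy,\qquad\kappa=\min_{|\nn|=1}\int_{-\infty}^\infty\Phi(s\nn)\,ds .
\]
The function $\Phi$ is even, continuous and compactly supported, and $\Phi(0)>0$. Hence $\kappa>0$.

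\begin{theorem}\label{th:moll}
Let $d\ge1$, $\beta>0$ and $\delta>0$. There is $J_0=J_0(d,\phi,\beta,\delta)$ such that for all $J\ge J_0$,
\[
\lim_{T\to\infty}Q^\phi_T\Big[\Big|\frac{R(T,J)}{\beta^{1/3}J^{5/3}}-\Big(\frac\kappa2\Big)^{1/3}c_*\Big|\le\delta\Big]=1 .
\]
\end{theorem}

Thus the conjecture is false for the mollified local time. The proof shows that the polymer is close to a straight rod. We prove nothing about the renormalized version.

\section{Lower Bound on the Partition Function}\label{sec:part}

The aim of this section is the following bound. Throughout the paper, $c$ and $C$ are positive constants which may change from line to line and do not depend on $\beta,J,T$.

\begin{prop}\label{prop:part}
If $\beta J^{7/2}\ge1$, then
\[
\liminf_{T\to\infty}\frac1T\log Z_T\ge-e_*\beta^{2/3}J^{1/3}+c\beta^{4/7}.
\]
\end{prop}

Before proving it we rescale the model and state three lemmas. We allow any $d$ for later use, but $d=1$ whenever the functional $H$ below appears. We write $\|\cdot\|$ for the norm of $L^2[0,1]$ and $\|\cdot\|_I$ for the norm of $L^2(I)$. Let
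\[
\cC=\Big\{v\in C([0,1];\R^d):\int_0^1v\,dx=0\Big\},\qquad
\cD=\{h\in\cC\cap W^{2,2}:h'(0)=h'(1)=0\}.
\]
The field $J^{-1/2}u(J^2t,Jx)$ solves \eqref{eq:she} on $[0,1]$ with a new white noise \cite[Lemma 2.2]{MN22}. Its centered version
\[
v_t(x)=J^{-1/2}\big(u(J^2t,Jx)-\bar u(J^2t)\big)
\]
is a Markov process in $\cC$. With $\varphi_n(x)=\sqrt2\cos(n\pi x)$ and $\lambda_n=n^2\pi^2$, we have
\[
v_t=\sum_{n\ge1}X^{(n)}_t\varphi_n,\qquad dX^{(n)}_t=-\lambda_nX^{(n)}_tdt+dB^{(n)}_t,
\]
for independent standard Brownian motions $B^{(n)}$. The process is reversible with respect to the law $\mu$ under which the coefficients are independent and $N(0,(2\lambda_n)^{-1}\mathrm{Id})$. We write $P_v$ and $P_\mu$ for its law when started from $v$ and from $\mu$. Inside $E_\mu$, the letter $w$ denotes a sample from $\mu$.

The functions $\sqrt2\sin(n\pi x)$, $n\ge 1$, form an orthonormal basis. Therefore each coordinate of $w-w(0)$ is a Brownian motion with variance $1/2$ per unit length. Its increments of lag $r$ have density
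\[
g_r(z)=(\pi r)^{-1/2}e^{-z^2/r},
\]
and we will often use
\begin{equation}\label{eq:green}
\int_0^\infty g_r(rq)\,dr=\frac1{q},\qquad q>0 .
\end{equation}

For an interval $I\subset[0,1]$, define
\begin{equation}\label{eq:H}
H_I(v)=\frac1{2\pi}\int_\R\Big|\int_Ie^{i\theta v(x)}dx\Big|^2d\theta
=\sup_{\eta>0}\int_I\int_Ig_\eta(v(y)-v(x))\,dx\,dy,
\end{equation}
and $H=H_{[0,1]}$. The supremum is an increasing limit as $\eta\downarrow0$, because $g_\eta$ has Fourier transform $e^{-\eta\theta^2/4}$. Since $g_\eta\ge0$, we have $H\ge\sum H_I$ for any family of intervals with disjoint interiors. Plancherel's theorem gives $\int\ell_{J^2t}(y)^2dy=J^{3/2}H(v_t)$. Hence
\begin{equation}\label{eq:scaling}
\mathcal E_{J^2T}=\exp\Big(-\int_0^TbH(v_t)\,dt\Big),\qquad
R(J^2T,J)^2=\frac JT\int_0^T\|v_t\|^2dt .
\end{equation}
We put $a=b^{1/3}$. Then
\begin{equation}\label{eq:units}
\begin{aligned}
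J^{1/2}a&=\beta^{1/3}J^{5/3},&\qquad J^{1/2}a^{6/7}&=\beta^{2/7}J^{3/2},\\
J^{-2}a^2&=\beta^{2/3}J^{1/3},& J^{-2}a^{12/7}&=\beta^{4/7}.
\end{aligned}
\end{equation}

Using Fernique's theorem, fix $s_0>0$ with $E_\mu\exp(8s_0\|w\|_\infty^2)<\infty$. We call a Borel function $F:\cC\to(-\infty,\infty]$ \emph{admissible} if
\begin{itemize}
\item $F(v)\ge-C_F-s_0\|v\|_\infty^2$ for some constant $C_F\ge0$, and
\item $\int_0^1F^+(v_t)\,dt<\infty$ almost surely under every $P_v$.
\end{itemize}
Write $Y^F_T=\exp(-\int_0^TF(v_t)dt)$.

\begin{lemma}[Free energy]\label{lem:free}
(i) If $F$ is admissible, then the limit
\[
\Lambda(F)=-\lim_{T\to\infty}\frac1T\log E\big[Y_T^F\big]
\]
exists, is finite, and is the same under $P_\mu$ and under every $P_v$.

(ii) For $b\ge0$ and $|s|<s_0$, the function $bH+s\|\cdot\|^2$ is admissible. Its free energy $\Lambda(b,s)$ is continuous in $(b,s)$, and real analytic in $(b,s)$ for $b>0$. For each $b\ge0$ it is analytic, concave and strictly increasing in $s$.
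\end{lemma}

\begin{lemma}[Variational bounds]\label{lem:var}
Let $F$ be admissible.

(i) If $F\ge0$, then $\Lambda(F)\le E_\mu F(w+h)+\frac12\|h''\|^2$ for every $h\in\cD$.

(ii) Suppose that $m\in L^1(\mu)$ and that
\[
F(w+h)+\tfrac12\|h''\|^2\ge m(w)\qquad\text{for all }w\in\cC,\ h\in\cD .
\]
Then $\Lambda(F)\ge E_\mu m(w)$.
\end{lemma}

\begin{lemma}[The profile]\label{lem:profile}
The function $p$ is symmetric about $1/2$, increases on $[0,1/2]$, and satisfies $p''=-2/p^2$ on $(0,1)$. With $\hat x=\min(x,1-x)$,
\[
c\hat x^{2/3}\le p(x)\le C\hat x^{2/3},\qquad|p'(x)|\le C\hat x^{-1/3}.
\]
Moreover $U\in\cD$, $\int_0^1p^{-1}dx=1/\alpha$, $\|p'\|^2=2/\alpha$ and $\|U\|=c_*$.
\end{lemma}

Lemmas \ref{lem:free} and \ref{lem:var} are proved in Section \ref{sec:free}, and Lemma \ref{lem:profile} in Section \ref{sec:lemmas}.

\begin{proof}[Proof of Proposition \ref{prop:part}]
By \eqref{eq:scaling} and \eqref{eq:units}, we must show that
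\begin{equation}\label{eq:upper}
\Lambda(bH)\le e_*a^2-ca^{12/7},\qquad a\ge1 .
\end{equation}
Lemma \ref{lem:var}(i) with $h=aU$ gives $\Lambda(bH)\le bE_\mu H(w+aU)+a^2/\alpha$. Take expectations in \eqref{eq:H}, using $g_\eta*g_r=g_{\eta+r}\le(\pi r)^{-1/2}$, and let $\eta\downarrow0$. By the symmetry $(x,y)\mapsto(1-y,1-x)$ we get
\[
E_\mu H(w+aU)=4\int_0^{1/2}\Theta(x)\,dx,\qquad
\Theta(x)=\int_0^{1-2x}g_r\big(aU(x+r)-aU(x)\big)\,dr .
\]
Since $p\ge p(x)$ on $[x,1-x]$, \eqref{eq:green} yields $\Theta(x)\le(ap(x))^{-1}$. Lemma \ref{lem:profile} also gives $U(x+r)-U(x)\ge cr^{5/3}$, so
\[
\Theta(x)\le\int_0^\infty(\pi r)^{-1/2}\exp(-ca^2r^{7/3})\,dr=C_1a^{-3/7}.
\]
Choose $c_1\in(0,1/2)$ so small that $(ap(x))^{-1}\ge2C_1a^{-3/7}$ for $x\le c_1a^{-6/7}$. We use the second bound on $\Theta$ for these $x$, and the first bound elsewhere. This gives
\[
bE_\mu H(w+aU)\le2a^2\int_0^1\frac{dx}{p}-4c_1C_1a^{3-9/7}=\frac{2a^2}\alpha-4c_1C_1a^{12/7},
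\]
and \eqref{eq:upper} follows.
\end{proof}

\section{Tail estimate for the shape}\label{sec:tail}

In this section we prove Theorem \ref{th:shape}. Define
\[
D(v)=\min_{|\nn|=1}\|v-aU\nn\|_\infty,\qquad s_1=\min(s_0/2,\,1/144).
\]
If $V\ge0$ is admissible, then so is $V-s_1D^2$. The main estimate says that a reward for straying from the profile hardly changes the free energy.

\begin{prop}\label{prop:tail}
For $b\ge1$ we have $\Lambda(bH-s_1D^2)\ge e_*a^2-Ca^{12/7}$.
\end{prop}

We need two lemmas, both proved in Section \ref{sec:lemmas}. Put $p_a=ap$. For $h\in\cD$ put $q=|h'|$, so that $|q'|\le|h''|$ almost everywhere, with equality if $d=1$. Define
\[
\Delta(h)=\|q'-p_a'\|^2+\|h''\|^2-\|q'\|^2\ge0 .
\]

\begin{lemma}[Stability]\label{lem:stab}
For all $d\ge1$, $a>0$ and $h\in\cD$, with $b=a^3$,
\begin{equation}\label{eq:identity}
\frac12\|h''\|^2+b\int_0^1\Big(\frac4{p_a}-\frac{2q}{p_a^2}\Big)dx=e_*a^2+\frac12\Delta(h).
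\end{equation}
Moreover $D(h)^2\le9\Delta(h)$. Consequently, for all $w\in\cC$,
\begin{equation}\label{eq:Dbound}
s_1D(w+h)^2\le\|w\|_\infty^2+\tfrac18\Delta(h).
\end{equation}
\end{lemma}

\begin{lemma}[Uniform lower bound on the local time]\label{lem:local}
Let $d=1$, let $I\subset[0,1]$ be an interval of length $l$, and let $0<\eta\le\tau\le l$. There are Borel functions $X_0,X_1:\cC\to[0,\infty)$ with
\[
\|X_0\|_{L^2(\mu)}\le C\eta^{-1/2}\tau^{3/2}l^{1/2},\qquad\|X_1\|_{L^2(\mu)}\le C\eta^{-1}\tau^{5/2}l,
\]
such that for all $w\in\cC$ and all $h\in\cD$,
\[
H_I(w+h)\ge2\int_I\int_\eta^\tau g_t(tq(x))\,dt\,dx-X_0(w)-X_1(w)\|h''\|_I .
\]
\end{lemma}

The point of Lemma \ref{lem:local} is that $X_0$ and $X_1$ do not depend on $h$. Thus $h$ may depend on $w$ in an arbitrary way.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
We will construct $X\ge0$ with $E_\mu X\le Ca^{12/7}$ such that, for all $w\in\cC$ and $h\in\cD$,
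\begin{equation}\label{eq:key}
bH(w+h)\ge b\int_0^1\Big(\frac4{p_a}-\frac{2q}{p_a^2}\Big)dx-\frac14\Delta(h)-X(w).
\end{equation}
Together with \eqref{eq:identity} and \eqref{eq:Dbound}, this gives
\[
bH(w+h)-s_1D(w+h)^2+\tfrac12\|h''\|^2\ge e_*a^2-X(w)-\|w\|_\infty^2 ,
\]
and the proposition then follows from Lemma \ref{lem:var}(ii).

\medskip
\textbf{Step 1: a pointwise bound.} Fix $x\in(0,1)$ and let $\tilde q=\max(q,p_a/2)$. We have
\[
\frac2{\tilde q}\ge\frac4{p_a}-\frac{2q}{p_a^2}.
\]
This is the tangent line inequality if $q\ge p_a/2$, and it is obvious otherwise. Also $g_t(tq)\ge g_t(t\tilde q)$, and
\[
\int_0^\eta g_t(t\tilde q)\,dt\le2\sqrt{\eta/\pi},\qquad\int_\tau^\infty g_t(t\tilde q)\,dt\le\tilde q^{-1}e^{-\tau\tilde q^2}.
\]
Hence \eqref{eq:green} gives
\begin{equation}\label{eq:tangent}
2\int_\eta^\tau g_t(tq)\,dt\ge\frac4{p_a}-\frac{2q}{p_a^2}-3\sqrt\eta-\frac4{p_a}e^{-\tau p_a^2/4}.
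\end{equation}

\textbf{Step 2: one dyadic interval.} Let $\mathcal I$ be the family of intervals $[l,2l]$ and $[1-2l,1-l]$, where $l\in\{\frac14,\frac18,\ldots\}$ and $l\ge a^{-6/7}$. For $I\in\mathcal I$ of length $l$, set
\[
\sigma=al^{2/3},\qquad N=\sigma^2l=a^2l^{7/3}\ge1,\qquad B=\frac{bl}\sigma=a^2l^{1/3}.
\]
Note that $B=b\sigma^{-3}N=\sigma^4/N$. By Lemma \ref{lem:profile}, $p_a\ge c\sigma$ on $I$ and $\|p_a'\|_I^2\le CB$.

Apply Lemma \ref{lem:local} with
\[
\eta=\sigma^{-2}N^{-3/10},\qquad\tau=\sigma^{-2}N^{1/50}.
\]
The last two terms of \eqref{eq:tangent}, integrated over $I$ and multiplied by $b$, contribute at most
\[
3BN^{-3/20}+CB\exp(-cN^{1/50})\le CBN^{-3/20}.
\]
The random errors satisfy
\begin{align*}
b\|X_0\|_{L^2(\mu)}&\le Cb\sigma^{-3}N^{17/25}=CBN^{-8/25},\\
b\|X_1\|_{L^2(\mu)}&\le Cb\sigma^{-5}N^{27/20}=CB^{1/2}N^{-3/20}.
\end{align*}
Since $|h''|=|q'|$, we also have
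\[
bX_1\|h''\|_I\le bX_1\|p_a'\|_I+b^2X_1^2+\tfrac14\|q'-p_a'\|_I^2 .
\]
Collecting these estimates, we obtain
\begin{equation}\label{eq:oneblock}
bH_I(w+h)\ge b\int_I\Big(\frac4{p_a}-\frac{2q}{p_a^2}\Big)dx-\frac14\|q'-p_a'\|_I^2-X_I(w),
\end{equation}
where $X_I\ge0$ does not depend on $h$, and
\[
E_\mu X_I\le CBN^{-3/20}=Ca^{17/10}l^{-1/60}.
\]

\textbf{Step 3: summation.} The last bound is geometric along the dyadic lengths $l\ge a^{-6/7}$, so
\[
\sum_{I\in\mathcal I}E_\mu X_I\le Ca^{17/10+1/70}=Ca^{12/7}.
\]
Points not covered by $\mathcal I$ lie within $2a^{-6/7}$ of an endpoint. Their contribution to the integral term in \eqref{eq:key} is at most
\[
Ca^2\int_0^{2a^{-6/7}}x^{-2/3}dx\le Ca^{12/7}.
\]
Summing \eqref{eq:oneblock} and using $H\ge\sum_IH_I$, we get \eqref{eq:key} with $X=\sum_IX_I+Ca^{12/7}$.
\end{proof}

To pass from free energies to probabilities, let $V$ be admissible and let $Q^V_T$ be the probability with density proportional to $Y_T^V$ with respect to $P_{v}$. If $G$ is continuous and $V-G$ is admissible, Markov's inequality gives
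\begin{equation}\label{eq:cheb}
\limsup_{T\to\infty}\frac1T\log Q_T^V\Big[\frac1T\int_0^TG(v_t)\,dt\ge y\Big]\le\Lambda(V)-\Lambda(V-G)-y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:shape}]
By \eqref{eq:upper} and Proposition \ref{prop:tail},
\[
e_*a^2-Ca^{12/7}\le\Lambda(bH-s_1D^2)\le\Lambda(bH)\le e_*a^2-ca^{12/7}.
\]
Since $T^{-1}\log Z_T\to-J^{-2}\Lambda(bH)$, part (ii) follows from \eqref{eq:units}.

For part (i), apply \eqref{eq:cheb} with $V=bH$, $G=s_1D^2$ and $y=2Ca^{12/7}$. The right side of \eqref{eq:cheb} is then negative. As $S(J^2T,J)^2=JT^{-1}\int_0^TD(v_t)^2dt$, the claim follows from \eqref{eq:units}.
\end{proof}

\section{Convergence of the radius}\label{sec:radius}

\begin{proof}[Proof of Theorem \ref{th:radius}]
Define $\rho(b)^2=\partial_s\Lambda(b,0)$. By Lemma \ref{lem:free}(ii), $\Lambda(b,\cdot)$ is concave and strictly increasing, so $\rho(b)>0$. The same lemma shows that $\rho$ is analytic on $(0,\infty)$. It is also continuous at $0$, because pointwise convergence of differentiable concave functions to a differentiable limit implies convergence of their derivatives.

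(i) Apply \eqref{eq:cheb} with $V=bH$, $G=s\|\cdot\|^2$ and $y=s\rho(b)^2+|s|\delta$. The right side is
\[
\Lambda(b,0)-\Lambda(b,-s)-s\rho(b)^2-|s|\delta=-|s|\delta+o(s),\qquad s\to0 .
\]
This is negative for small $s\ne0$. Using both signs of $s$, we see that $T^{-1}\int_0^T\|v_t\|^2dt$ concentrates at $\rho(b)^2$ exponentially fast. By \eqref{eq:scaling} this proves (i).

When $b=0$, the time average has bounded second moment, and its mean tends to $\sum_n(2\lambda_n)^{-1}=1/12$. Thus $\rho(0)^2=1/12$.

(ii) Since $\|U\|=c_*$, we have $\big|\|v\|-c_*a\big|\le D(v)$. The triangle inequality in $L^2([0,T],dt/T)$ gives
\begin{equation}\label{eq:triangle}
\Big|\Big(\frac1T\int_0^T\|v_t\|^2dt\Big)^{1/2}-c_*a\Big|\le\Big(\frac1T\int_0^TD(v_t)^2dt\Big)^{1/2}.
\end{equation}
In the original variables this reads $|R(T,J)-c_*\beta^{1/3}J^{5/3}|\le S(T,J)$. Now combine (i) with Theorem \ref{th:shape}(i).

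(iii) The function $\rho(b)/(1+b^{1/3})$ is continuous and positive on $[0,\infty)$. By (ii) it tends to $c_*$ as $b\to\infty$. Hence it is bounded away from $0$ and $\infty$.
\end{proof}

\section{The mollified polymer}\label{sec:moll}

This section contains the proof of Theorem \ref{th:moll}. We fix $d,\phi,\beta$ and let $J\to\infty$. Constants may depend on $d$ and $\phi$. Since $\int\ell_t^\phi(y)^2dy=\int_0^J\int_0^J\Phi(u(t,y)-u(t,x))\,dx\,dy$, the rescaled polymer has law $Q_T^V$ with
\[
V(v)=\beta J^4\int_0^1\!\!\int_0^1\Phi\big(J^{1/2}(v(y)-v(x))\big)\,dx\,dy .
\]
This function is nonnegative and bounded, hence admissible. In this section only, we set
\[
b=\tfrac12\kappa\beta J^{7/2},\qquad a=b^{1/3},\qquad\varepsilon=(aJ^{1/2})^{-1},\qquad\gamma=J\varepsilon,
\]
and we define $D$, $p_a$ and $\Delta$ with this value of $a$. Then $\varepsilon$ is of order $J^{-5/3}$ and $\gamma$ is of order $J^{-2/3}$, so both tend to zero.

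\begin{prop}\label{prop:moll}
As $J\to\infty$,
\[
(e_*-o(1))a^2\le\Lambda(V-s_1D^2)\le\Lambda(V)\le(e_*+o(1))a^2 .
\]
\end{prop}

\begin{proof}
The substitution $y=x+\varepsilon s$ gives, for $f\in\cD$,
\begin{equation}\label{eq:V}
V(w+af)=\frac{4a^2}\kappa\int_0^1\!\!\int_0^{(1-x)/\varepsilon}\Phi\Big(\xi_{x,s}+\frac{f(x+\varepsilon s)-f(x)}\varepsilon\Big)ds\,dx .
\end{equation}
Here $\xi_{x,s}=J^{1/2}(w(x+\varepsilon s)-w(x))$, which under $\mu$ is centered Gaussian with covariance $\frac12\gamma s\,\mathrm{Id}$.

\medskip
\textbf{Upper bound.} Let $\nn$ attain the minimum defining $\kappa$, and take $f=U\nn$. By the symmetry used in Section \ref{sec:part}, $E_\mu V(w+af)=8a^2\kappa^{-1}\int_0^{1/2}\Theta_J(x)\,dx$, where
\[
\Theta_J(x)=\int_0^{(1-2x)/\varepsilon}E_\mu\Phi\Big(\xi_{x,s}+\frac{U(x+\varepsilon s)-U(x)}\varepsilon\,\nn\Big)ds .
\]
In this range $U(x+\varepsilon s)-U(x)\ge\varepsilon sp(x)$. Also $\Phi(z)\le Ce^{-(z\cdot\nn)^2}$. A Gaussian integration therefore bounds the integrand by
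\[
C(1+\gamma s)^{-1/2}\exp\Big(-\frac{s^2p(x)^2}{1+\gamma s}\Big).
\]
For $\gamma\le1$ this is at most $C\exp(-s^2p(x)^2/(1+s))$. So for each $x\in(0,1/2)$, dominated convergence gives
\[
\Theta_J(x)\to\int_0^\infty\Phi(sp(x)\nn)\,ds=\frac\kappa{2p(x)} .
\]
Treating $\gamma s\le1$ and $\gamma s>1$ separately, we also find
\[
\Theta_J(x)\le C\int_0^\infty e^{-s^2p(x)^2/2}ds+C\int_0^\infty(\gamma s)^{-1/2}e^{-sp(x)^2/(2\gamma)}ds\le\frac C{p(x)} .
\]
A second use of dominated convergence yields $a^{-2}E_\mu V(w+af)\to2/\alpha$. The upper bound now follows from Lemma \ref{lem:var}(i).

\medskip
\textbf{Lower bound.} Fix $\delta\in(0,1/2)$. We claim that there is $L$ such that
\begin{equation}\label{eq:tangent2}
\frac4\kappa\int_0^L\Phi(sz)\,ds\ge\frac4{p(x)}-\frac{2|z|}{p(x)^2}\qquad\text{for all }z\in\R^d,\ x\in[\delta,1-\delta].
\end{equation}
Let $\Phi$ vanish outside the ball of radius $R_0$. If $L|z|\ge R_0$, the left side is at least $2/|z|$, and we use the tangent line inequality. If $L|z|<R_0$, the left side is at least
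\[
\frac{4L}\kappa\min_{|y|\le R_0}\int_0^1\Phi(ty)\,dt .
\]
The minimum is positive, so this exceeds $4/p(\delta)$ when $L$ is large. The claim follows.

Let $M^2=14/\alpha$, let $\omega$ be the modulus of continuity of $\Phi$, and take $J$ so large that $\varepsilon L\le\delta$. Put
\[
X_J(w)=\frac4\kappa\int_\delta^{1-\delta}\!\!\int_0^L\omega\big(|\xi_{x,s}|+ML^{3/2}\varepsilon^{1/2}\big)\,ds\,dx .
\]
Since $\omega$ is bounded and $\gamma,\varepsilon\to0$, we have $E_\mu X_J\to0$. We show that for all $w\in\cC$ and $h\in\cD$,
\begin{equation}\label{eq:moll-min}
V(w+h)+\tfrac12\|h''\|^2-\tfrac18\Delta(h)\ge a^2\big(e_*-X_J(w)-C\delta^{1/3}\big).
\end{equation}

Suppose first that $\|h''\|\ge Ma$. As $\Delta(h)\le2\|h''\|^2+2\|p_a'\|^2$, the left side is at least
\[
\tfrac14M^2a^2-\frac{a^2}{2\alpha}=e_*a^2 .
\]
Suppose next that $\|h''\|<Ma$, and put $f=h/a$. For $s\le L$, the Cauchy--Schwarz inequality gives
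\[
\big|\varepsilon^{-1}(f(x+\varepsilon s)-f(x))-sf'(x)\big|\le ML^{3/2}\varepsilon^{1/2}.
\]
Restrict \eqref{eq:V} to $x\in[\delta,1-\delta]$ and $s\le L$, and apply \eqref{eq:tangent2}. The integral of $1/p$ over the two omitted intervals is at most $C\delta^{1/3}$, so
\[
V(w+h)\ge b\int_0^1\Big(\frac4{p_a}-\frac{2q}{p_a^2}\Big)dx-a^2\big(X_J(w)+C\delta^{1/3}\big).
\]
Now \eqref{eq:moll-min} follows from \eqref{eq:identity}.

By \eqref{eq:moll-min}, \eqref{eq:Dbound} and Lemma \ref{lem:var}(ii),
\[
\liminf_{J\to\infty}a^{-2}\Lambda(V-s_1D^2)\ge e_*-C\delta^{1/3}.
\]
Let $\delta\downarrow0$ to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moll}]
Fix $\delta'>0$, and apply \eqref{eq:cheb} with $G=s_1D^2$ and $y=s_1(\delta'a)^2$. By Proposition \ref{prop:moll}, the right side is negative for all large $J$. For such $J$, the right side of \eqref{eq:triangle} is at most $\delta'a$ with probability tending to one. Multiplying \eqref{eq:triangle} by $J^{1/2}$ and using $J^{1/2}a=(\kappa/2)^{1/3}\beta^{1/3}J^{5/3}$, we get the theorem.
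\end{proof}

\section{Properties of the free energy}\label{sec:free}

Here we prove Lemmas \ref{lem:free} and \ref{lem:var}.

\begin{proof}[Proof of Lemma \ref{lem:free}]
(i) Under $P_v$, the function $v_t$ is the heat flow of $v$ plus a centered Gaussian part. The heat flow has supremum norm at most $\|v\|_\infty$. The Gaussian part acquires the law $\mu$ when a suitable independent centered Gaussian is added to it. So Jensen's inequality and the choice of $s_0$ show that
\[
\bar Y:=\exp\Big(s_0\int_0^1\|v_t\|_\infty^2dt\Big)
\]
belongs to $L^4(P_\mu)$ and to every $L^4(P_v)$. Writing $Y_t=Y_t^F$, we have $Y_t\le e^{C_F}\bar Y$ for $t\le1$.

Under $P_v$, the coefficients of $v_1$ are independent Gaussians with means $e^{-\lambda_n}\langle v,\varphi_n\rangle$ and variances $(1-e^{-2\lambda_n})/(2\lambda_n)$. Hence $v_1$ has an almost everywhere positive density $\Gamma(v,\cdot)$ with respect to $\mu$, namely a product of Mehler kernels. Gaussian integration shows that $\Gamma(v,\cdot)\in L^3(\mu)$ for every $v$, and that
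\[
\iint\Gamma^3\,d\mu\,d\mu=\prod_{n\ge1}(1-e^{-2\lambda_n})^{-d}(1-4e^{-2\lambda_n})^{-d/2}<\infty .
\]
The operator $\cA f(v)=E_v[Y_1f(v_1)]$ on $L^2(\mu)$ has the kernel
\[
k(v,v')=\Gamma(v,v')\,E_\mu[Y_1\mid v_0=v,\ v_1=v'].
\]
By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:HS}
\iint|k|^2d\mu\,d\mu\le E_\mu\big[\Gamma(v_0,v_1)|Y_1|^2\big]\le\Big(\iint\Gamma^3d\mu\,d\mu\Big)^{1/2}\|Y_1\|_{L^4(P_\mu)}^2 .
\end{equation}
Thus $\cA$ is Hilbert--Schmidt. Its kernel is symmetric by reversibility, and almost everywhere positive because $Y_1>0$ almost surely. For such an operator, Jentzsch's theorem \cite[Theorem V.6.6]{Sch74} states that the spectral radius is a positive simple eigenvalue, that its normalized eigenfunction $\psi$ is almost everywhere positive, and that all other eigenvalues have smaller modulus. Call this eigenvalue $e^{-\Lambda}$.

Let $T=n+t$ with $n\ge1$ an integer and $0\le t<1$, and put $f_t(v)=E_vY_t$. These functions are bounded in $L^2(\mu)$ uniformly in $t$. They are also bounded below by the positive function $v\mapsto E_v\exp(-\int_0^1F^+(v_s)ds)$. For any fixed $v$, the function $k_v=\Gamma(v,\cdot)E_v[Y_1\mid v_1=\cdot\,]$ is positive, and it lies in $L^2(\mu)$ by the argument for \eqref{eq:HS}. The Markov property and the spectral theorem give
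\[
E_vY_T=\langle k_v,\cA^{n-1}f_t\rangle=e^{-(n-1)\Lambda}\big(\langle k_v,\psi\rangle\langle\psi,f_t\rangle+o(1)\big),
\]
uniformly in $t$. The same formula holds for $E_\mu Y_T$, with $\cA1$ in place of $k_v$. This proves (i), with $\Lambda(F)=\Lambda$.

(ii) From the Fourier expansion, the variance of $v_t(y)-v_t(x)$ under $P_v$ is at least $\frac12(1-e^{-2\pi^2t})|y-x|$. By \eqref{eq:H}, $E_vH(v_t)\le C(1+t^{-1/2})$. This proves admissibility.

Now allow complex $b$ and $s$, with $\operatorname{Re}b\ge0$ and $|s|<s_0$. The variable $Y_1$ is almost surely an entire function of $(b,s)$, and $|Y_1|\le\bar Y$. So the map $(b,s)\mapsto Y_1\in L^4(P_\mu)$ is continuous. It is holomorphic in $s$, and jointly holomorphic where $\operatorname{Re}b>0$. Since $k$ is linear in $Y_1$, \eqref{eq:HS} gives the same properties for $(b,s)\mapsto\cA$ in operator norm. An isolated simple eigenvalue inherits them, being the trace of $\cA$ times its Riesz projection \cite[Chapter VII]{Kat76}. This gives the stated continuity and analyticity.

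Concavity follows from H\"older's inequality. Finally, for real parameters, increasing $s$ strictly decreases $k$ almost everywhere. Testing with the positive eigenfunction for the larger $s$ shows that the top eigenvalue strictly decreases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
On the time interval $[0,T]$, $P_\mu$ is a centered Gaussian measure on $C([0,T];\cC)$. It is built linearly from the independent variables $X^{(n)}_0$ and $B^{(n)}$. Hence the Cameron--Martin norm of $h_t=\sum_nh_n(t)\varphi_n$ is
\[
|h|_{CM}^2=\sum_{n\ge1}\Big(2\lambda_n|h_n(0)|^2+\int_0^T|\dot h_n+\lambda_nh_n|^2dt\Big).
\]
When the square is expanded, the cross term integrates to $\lambda_n(|h_n(T)|^2-|h_n(0)|^2)$. Therefore
\begin{equation}\label{eq:CM}
|h|_{CM}^2\ge\int_0^T\sum_{n\ge1}\lambda_n^2|h_n(t)|^2dt=\int_0^T\|h_t''\|^2dt .
\end{equation}
In particular, if $|h|_{CM}<\infty$ then $h_t\in\cD$ for almost every $t$.

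(i) Shift $P_\mu$ by the time-independent function $h$. The shifted law has relative entropy $\frac12|h|_{CM}^2=\|h'\|^2+\frac T2\|h''\|^2$ with respect to $P_\mu$. By Jensen's inequality,
\[
-\log E_\mu Y_T^F\le TE_\mu F(w+h)+\|h'\|^2+\tfrac T2\|h''\|^2 .
\]
Divide by $T$ and let $T\to\infty$.

(ii) We use Talagrand's inequality \cite{Tal96} in the form given in \cite[Theorem 3.1]{FU04}. It states that if $P$ is the Gaussian measure of an abstract Wiener space, and $\nu$ is a probability with finite relative entropy $\operatorname{Ent}(\nu|P)$, then
\[
\inf\tfrac12E|h|_{CM}^2\le\operatorname{Ent}(\nu|P),
\]
where the infimum is over all couplings $(w,w+h)$ of $P$ and $\nu$.

Assume first that $F$ is bounded below. Let $Z=E_\mu Y_T^F$ and $d\nu=Z^{-1}Y_T^F\,dP_\mu$. This density is bounded, so
\[
-\log Z=E^\nu\int_0^TF(v_t)\,dt+\operatorname{Ent}(\nu|P_\mu),
\]
with both terms finite. Given $\delta>0$, choose a coupling of $P_\mu$ and $\nu$ that is optimal up to $\delta$. Each $w_t$ has law $\mu$, so \eqref{eq:CM} and the hypothesis give
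\[
-\log Z+\delta\ge E\int_0^T\Big(F(w_t+h_t)+\tfrac12\|h_t''\|^2\Big)dt\ge TE_\mu m(w).
\]
Thus $E_\mu Y_T^F\le\exp(-TE_\mu m)$. For general $F$, apply this to $\max(F,-n)$, which satisfies the hypothesis with the same $m$. Then let $n\to\infty$ and use monotone convergence.
\end{proof}

\section{Proofs of Lemmas \ref{lem:profile}, \ref{lem:stab} and \ref{lem:local}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
From \eqref{eq:cycloid} we have $dx=(1+\cos\vartheta)\,d\vartheta/(2\pi)$. Differentiating,
\[
U'=p,\qquad p'=-2\pi\alpha\tan(\vartheta/2),\qquad p''=-\frac{4\pi^2\alpha^3}{p^2}=-\frac2{p^2}.
\]
With $\zeta=\pi-|\vartheta|$, the quantity $\hat x$ is of order $\zeta^3$, $p$ is of order $\zeta^2$, and $|p'|\le C/\zeta$. This gives the pointwise bounds. Since $U$ is odd about $1/2$, it has mean zero, and so $U\in\cD$.

Let $\langle\cdot\rangle$ denote the average over $\vartheta\in[-\pi,\pi]$. Then $\int p^{-1}dx=1/\alpha$ and $\|p'\|^2=4\pi^2\alpha^2\langle1-\cos\vartheta\rangle=2/\alpha$. For $\chi=2\sin\vartheta+\frac14\sin2\vartheta$ we have
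\[
\chi\,(1+\cos\vartheta)=\tfrac{17}8\sin\vartheta+\tfrac54\sin2\vartheta+\tfrac18\sin3\vartheta .
\]
Using $\langle\vartheta^2(1+\cos\vartheta)\rangle=\pi^2/3-2$ and $\langle\vartheta\sin k\vartheta\rangle=(-1)^{k+1}/k$, we get
\[
\frac{4\pi^2}{\alpha^2}\|U\|^2=\Big\langle\Big(\frac{3\vartheta}2+\chi\Big)^2(1+\cos\vartheta)\Big\rangle
=\Big(\frac{3\pi^2}4-\frac92\Big)+\frac{37}8+\frac{73}{32}=\frac{3\pi^2}4+\frac{77}{32}.
\]
Hence $\|U\|=c_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
The function $q$ belongs to $W^{1,2}$ and vanishes at both endpoints, so $q\le\|q'\|\hat x^{1/2}$. Hence $qp_a'\to0$ at the endpoints, and $q/p_a^2$ is integrable. Since $p_a''=-2b/p_a^2$, integration by parts gives $\int q'p_a'\,dx=2b\int qp_a^{-2}dx$. Therefore
\[
\frac12\Delta(h)=\frac12\|h''\|^2-2b\int_0^1\frac q{p_a^2}\,dx+\frac{a^2}\alpha .
\]
As $4b\int p_a^{-1}dx=4a^2/\alpha$ and $e_*=3/\alpha$, this is \eqref{eq:identity}.

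Let $\delta=\Delta(h)^{1/2}$. Since $q-p_a$ vanishes at both endpoints,
\[
\|q-p_a\|_\infty\le\tfrac12\|q'-p_a'\|\le\delta/2 .
\]
The set $I=\{p_a>\delta\}$ is either empty or an interval centered at $1/2$. On $I$ we have $q\ge p_a/2>0$. There the unit vector $\nn(x)=h'(x)/q(x)$ is well defined, and $|h''|^2=(q')^2+q^2|\nn'|^2$. It follows that $\int_Ip_a^2|\nn'|^2dx\le4\delta^2$.

Put $\nn_0=\nn(1/2)$, or let $\nn_0$ be any unit vector if $I$ is empty. For $x\in I$ we have $p_a\ge p_a(x)$ between $x$ and $1/2$, so
\[
p_a(x)|\nn(x)-\nn_0|\le\int_Ip_a|\nn'|\,dy\le2\delta .
\]
Thus $|h'-p_a\nn_0|\le5\delta/2$ on $I$. Outside $I$ we have $|h'-p_a\nn_0|\le q+p_a\le5\delta/2$ as well. The function $h-aU\nn_0$ has mean zero, so its supremum norm is at most that of its derivative. Hence $D(h)\le3\delta$.

Finally, $D(w+h)^2\le2\|w\|_\infty^2+18\Delta(h)$ and $s_1\le1/144$. This gives \eqref{eq:Dbound}.
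\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Write $I=[x_0,x_0+l]$, $I_r=[x_0,x_0+l-r]$ and $\nabla_rf(x)=f(x+r)-f(x)$. By \eqref{eq:H} and the positivity of $g_\eta$,
\begin{equation}\label{eq:start}
H_I(w+h)\ge2\int_0^\tau\!\!\int_{I_r}g_\eta(\nabla_rw+\nabla_rh)\,dx\,dr .
\end{equation}

\textbf{Step 1: averaging out $w$.} For $x\in I_r$ and $\theta\in\R$, define
\[
M_{r,\theta}(x)=\int_{x_0}^x\big(e^{i\theta\nabla_rw(y)}-e^{-r\theta^2/4}\big)\,dy .
\]
Under $\mu$ the integrand has mean zero and variance at most one. Its values at points more than $r$ apart are independent. Hence
\begin{equation}\label{eq:M}
E_\mu|M_{r,\theta}(x)|^2\le2rl .
\end{equation}
By Fourier inversion,
\[
g_\eta(\nabla_rw+\nabla_rh)-g_{\eta+r}(\nabla_rh)=\frac1{2\pi}\int_\R e^{-\eta\theta^2/4}e^{i\theta\nabla_rh}M_{r,\theta}'\,d\theta .
\]
We integrate by parts in $x$ and use $\|\nabla_rh'\|_{I_r}\le r\|h''\|_I$ to get
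\[
\Big|\int_{I_r}e^{i\theta\nabla_rh}M_{r,\theta}'\,dx\Big|\le|M_{r,\theta}(x_0+l-r)|+|\theta|\,r\,\|M_{r,\theta}\|_{I_r}\|h''\|_I .
\]
So replacing the integrand in \eqref{eq:start} by $g_{\eta+r}(\nabla_rh)$ causes an error of at most $\tilde X_0+\tilde X_1\|h''\|_I$, where
\begin{align*}
\tilde X_0&=\frac1\pi\int_0^\tau\!\!\int_\R e^{-\eta\theta^2/4}|M_{r,\theta}(x_0+l-r)|\,d\theta\,dr,\\
\tilde X_1&=\frac1\pi\int_0^\tau\!\!\int_\R e^{-\eta\theta^2/4}|\theta|\,r\,\|M_{r,\theta}\|_{I_r}\,d\theta\,dr .
\end{align*}
These are functions of $w$ alone. By \eqref{eq:M} and Minkowski's inequality, their $L^2(\mu)$ norms are at most $C\eta^{-1/2}\tau^{3/2}l^{1/2}$ and $C\eta^{-1}\tau^{5/2}l$, respectively.

\medskip
\textbf{Step 2: freezing the slope.} We have $|g_{\eta+r}'|\le C/r$ and
\[
\int_{I_r}|\nabla_rh-rh'|\,dx\le r^2\int_I|h''|\,dx\le r^2l^{1/2}\|h''\|_I .
\]
So replacing $g_{\eta+r}(\nabla_rh)$ by $g_{\eta+r}(rq)$ causes a further error of at most $C\tau^2l^{1/2}\|h''\|_I$. Enlarging $I_r$ to $I$ costs at most $2\int_0^\tau r(\pi r)^{-1/2}dr\le C\tau^{3/2}$. We set
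\[
X_0=\tilde X_0+C\tau^{3/2},\qquad X_1=\tilde X_1+C\tau^2l^{1/2}.
\]
These satisfy the required bounds because $\eta\le\tau\le l$. It remains to note that
\[
\int_0^\tau g_{\eta+r}(rq)\,dr\ge\int_0^\tau g_{\eta+r}\big((\eta+r)q\big)\,dr\ge\int_\eta^\tau g_t(tq)\,dt .\qedhere
\]
\end{proof}

\appendix

\section{Heuristics}

Nothing in this appendix is used in the proofs.

\subsection{The cycloid}

A smooth monotone curve with slope $q$ has self-intersection local time $1/q$ per unit length. By \eqref{eq:green}, a Brownian path with drift $q$ has $2/q$ instead. The extra intersections occur on very short scales, where the noise is too expensive to suppress. Holding the polymer near a profile with slope $q(x)$ should therefore cost
\[
\int_0^1\Big(\frac12q'(x)^2+\frac{2b}{q(x)}\Big)dx
\]
per unit time, with $q(0)=q(1)=0$. The Euler--Lagrange equation $q''=-2b/q^2$ is that of radial free fall in Newtonian gravity, whose classical solution is the cycloid.

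A fixed mollifier does not see the short-scale intersections. Accordingly, for $d=1$ and $\int\phi=1$ we have $\kappa=1$, and the radius in Theorem \ref{th:moll} is smaller than that in Theorem \ref{th:radius} by the factor $2^{-1/3}$.

\subsection{The exponent $4/7$}

At distance $x$ from an end of the polymer, the drift $ax^{2/3}$ dominates the noise on lengths greater than $a^{-2}x^{-4/3}$. This length reaches $x$ when $x=a^{-6/7}$. The resulting boundary layer carries energy of order $a^2(a^{-6/7})^{1/3}=b^{4/7}$.

\subsection{Flory's argument in the plane}

The exponent $5/4$ is obtained in \cite{MN22} by assuming that the polymer spreads evenly over a disc of radius $R$, which gives the penalty $J^2/R^2$, while its cost remains $R^2/J^3$. At that cost, however, the polymer cannot fold enough to fill the disc. It occupies a thin tube of length about $R$, so the mollified penalty is $J^2/R$. Balancing this against $R^2/J^3$ gives $R\approx J^{5/3}$ in every dimension.

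\end{document}
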